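\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{sp}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
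\newcommand{\frb}{\mathfrak{b}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\frW}{\mathfrak{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\let\ka=\kappa \let\la=\lambda \let\si=\sigma \let\Om=\Omega \let\Ga=\Gamma

\begin{document}

\begin{center}
{\large\bf Large deviations of energy transport in the Pauli-Fierz model\\ at arbitrary coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} A finite quantum system is coupled linearly to thermal Bose fields with exponentially decaying correlations. De Roeck proved that, at small coupling, the large deviation generating function of the energy transport exists and is analytic on a bounded set. We remove the smallness condition. For faithful initial states the generating function exists at every coupling. If the interaction is irreducible and satisfies a rank condition, which is automatic for independent coupling channels, it is analytic on its whole natural domain at every nonzero coupling, with no Fermi golden rule condition. Under De Roeck's hypotheses alone, the same holds outside a discrete set of coupling constants. We deduce the central limit theorem, the Gallavotti-Cohen symmetry, exponential relaxation of the small system and, for form factors with all exponential moments, the full large deviation principle.

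\medskip\noindent{\bf KEY WORDS:} spin-boson model, strong coupling, large deviations, Gallavotti-Cohen symmetry\par}

\section{Introduction}

\subsection{Fluctuations in open quantum systems}

Place a small quantum system between heat reservoirs and measure the reservoir energies at times $0$ and $t$. The differences form a random vector $y$. Its finite-time symmetries follow from general principles \cite{JOPP}, but its large-time behaviour depends on the dynamics.

For the Pauli-Fierz model, De Roeck \cite{DR} controlled this behaviour by expanding around the weak coupling limit. The coupling has to be small, and its admissible size depends on the range of fluctuations considered. Hence the method gives no full large deviation principle at any fixed coupling. Both restrictions are also present in the recent treatment of the spin-fermion model \cite{BBJPP}. In this paper we give an argument without a small parameter.

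\subsection{Large deviation generating function}

The object of interest is
\[
f(\ka)=\lim_{t\uparrow\infty}t^{-1}\log\mathbb E_t\big[\e^{-(\ka|y)}\big].
\]
Convergence in a complex neighbourhood of $0$ gives the central limit theorem for $y$. If $f$ is finite and differentiable for all real $\ka$, the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle for $y/t$. We will identify $f(\ka)$ with an isolated eigenvalue of a transfer operator, and show by a positivity argument that this eigenvalue is simple.

\subsection{Conventions and Notation}

Scalar products are antilinear in the first argument. We write $\Ga_{\mathrm s}(\frh)$ for the bosonic Fock space, $\Om$ for its vacuum, $N$ for the number operator, and $\Ga,\dd\Ga$ for second quantization. For finite-dimensional $\cE$, the space $\cB(\cE)$ carries the Hilbert-Schmidt product, and $B^L,B^R$ denote left and right multiplication by $B$. The Fourier transform is $\hat F(\xi)=\int\e^{\iu\xi s}F(s)\dd s$. A subset of $\R$ is \emph{discrete} if it has no accumulation point in $\R$. The letter $K$ denotes constants.

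\subsection{Outline}

Section \ref{sec:model} contains the model and the results, and Section \ref{sec:disc} compares them with the literature. The main line of the proof is in Section \ref{sec:proof}. It reduces the main theorem to an irreducibility property, which is proved in Section \ref{sec:null}.

\section{Model and results}\label{sec:model}

\subsection{Zero-temperature objects}

Let $\cE$ be a Hilbert space of dimension $d<\infty$ with Hamiltonian $E=E^*$. Each reservoir $k$ in a finite set $\cK$ has a one-particle space $\frh_{k,\infty}$, a positive injective Hamiltonian $h_{k,\infty}$, an inverse temperature $\beta_k\in(0,\infty)$ and a Bose density $\zeta_k=(\e^{\beta_kh_{k,\infty}}-1)^{-1}$. Any coupling operators $V_{k,\infty}\in\cB(\cE,\cE\otimes\frh_{k,\infty})$ can be written as
\[
V_{k,\infty}=\sum_{p:\,k(p)=k}D_p\otimes v_p,\qquad D_p=D_p^*\in\cB(\cE),\quad v_p\in\frh_{k(p),\infty},
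\]
where $p=1,\dots,m$ and $k(p)$ is the reservoir to which $p$ belongs. We fix such a decomposition, with $v_p$ in the domain of $\zeta_{k(p)}^{1/2}$. For vectors indexed by $\cK$ we abbreviate $\ka_p=\ka_{k(p)}$, $\beta_p=\beta_{k(p)}$.

\subsection{Positive temperatures}

Put $\frh_k=\frh_{k,\infty}\oplus\overline{\frh_{k,\infty}}$, $h_k=h_{k,\infty}\oplus(-\overline{h_{k,\infty}})$, and
\[
\frh=\oplus_k\frh_k,\quad h=\oplus_kh_k,\quad w_\ka=\oplus_k\e^{-\ka_kh_k},\quad
g_p=\sqrt{1+\zeta_{k(p)}}\,v_p\oplus\overline{\sqrt{\zeta_{k(p)}}\,v_p}.
\]
On $\mathcal H=\cE\otimes\Ga_{\mathrm s}(\frh)$ consider
\[
H_\la=E+\dd\Ga(h)+\la\sum_pD_p\otimes\big(a^*(g_p)+a(g_p)\big).
\]
Its Dyson series converges on finite-particle vectors and defines a unitary group $U_t=\e^{-\iu tH_\la}$ \cite[Theorem 2.1]{DR}. For a density matrix $\rho$ on $\cE$, let $\mathbb P_{\rho,t,\la}$ be the joint spectral measure of the operators $\dd\Ga(h_k)$ in the state $U_t(\rho\otimes|\Om\rangle\langle\Om|)U_t^*$, and let
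\[
Z_t(\ka)=\int\e^{-(\ka|y)}\,\dd\mathbb P_{\rho,t,\la}(y).
\]
For imaginary $\ka$ this is the initial expectation of $\Ga(w_{-\ka})U_{-t}\Ga(w_\ka)U_t$. It is the function studied in \cite{DR}, where it is obtained from the two measurements by a thermodynamic limit.

The natural domain for $\ka$ is
\[
\DD=\text{interior of }\{\ka\in\R^{\cK}:\ \|w_{\ka/2}g_p\|<\infty\text{ for all }p\}.
\]
It is a product of intervals and is invariant under $\ka\mapsto\beta-\ka$.

\begin{assumption}[Ultraviolet regularity]\label{A1}
$0\in\DD$.
\end{assumption}

The correlation functions $C_{pq}(t)=\langle g_p,\e^{-\iu th}g_q\rangle$ vanish unless $k(p)=k(q)$. They extend analytically to the points $z=t-\iu\ka_p$ with $\ka\in\DD$. The definition of $g_p$ gives the KMS relation
\begin{equation}\label{kms}
C_{qp}(-z)=C_{pq}(z-\iu\beta_p).
\end{equation}

\begin{assumption}[Decay of bath correlations]\label{A2}
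There is $\alpha_0>0$ such that $|C_{pq}(t)|\le K\e^{-\alpha_0|t|}$ for all $t\in\R$ and all $p,q$.
\end{assumption}

The spectral density $J=(2\pi)^{-1}\hat C$ is then analytic in a strip, and $J(\xi)$ is a nonnegative matrix for real $\xi$.

\subsection{Results}

Existence of the limit requires nothing more.

\begin{theorem}\label{thm:exist}
Suppose Assumptions \ref{A1} and \ref{A2} hold. For all $\la\in\R$, $\ka\in\DD$ and invertible $\rho$, the limit
\begin{equation}\label{deff}
f(\ka,\la)=\lim_{t\uparrow\infty}t^{-1}\log Z_t(\ka)
\end{equation}
exists, is finite, and does not depend on $\rho$. It is continuous on $\DD\times\R$.
\end{theorem}

For analyticity the coupling has to be effective. The operators coupled to the field at frequency $\xi$ form the space
\[
\cD(\xi)=\operatorname{span}\Big\{\sum_pJ_{qp}(\xi)D_p:\ q=1,\dots,m\Big\}\ \subset\ \cD=\operatorname{span}\{D_1,\dots,D_m\}.
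\]
We will use either one of the next two conditions.

\begin{assumption}[Irreducible coupling]\label{A3}
{\rm(a)} $\cD(\xi)=\cD$ for at least one $\xi\in\R$. {\rm(b)} Only scalars commute with all of $E,D_1,\dots,D_m$.
\end{assumption}

Let $1_e$ be the spectral projections of $E$. For $\xi\in\mathcal F=\spec E-\spec E$ and $B\in\cB(\cE)$ put $B_\xi=\sum_{e-e'=\xi}1_{e'}B1_e$.

\begin{assumption}[Fermi Golden Rule]\label{A4}
Only scalars commute with all the operators $B_\xi$, where $\xi\in\mathcal F$ and $B\in\cD(\xi)$.
\end{assumption}

The main result is the following.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{A1} and \ref{A2} hold, together with Assumption \ref{A3} or Assumption \ref{A4}. There is a discrete set $\Lambda\subset\R\setminus\{0\}$, which is empty under Assumption \ref{A3}, with the following properties.
\begin{enumerate}
\item For $\la\notin\Lambda$ and $\ka\in\DD$, formula \eqref{deff} holds for every $\rho$.
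\item $f$ is jointly real-analytic at every $(\ka,\la)$ with $\ka\in\DD$ and $\la\notin\Lambda\cup\{0\}$. Under Assumption \ref{A4}, $\la=0$ is allowed as well.
\item Let $\ka_0\in\DD$ and $\la\notin\Lambda\cup\{0\}$. There are $\gamma>0$ and an analytic function $c_\rho$ with $c_\rho(\ka_0)>0$ such that, uniformly for complex $\ka$ near $\ka_0$,
\begin{equation}\label{sharp}
Z_t(\ka)=\e^{tf(\ka,\la)}\big(c_\rho(\ka)+O(\e^{-\gamma t})\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, let $\la\notin\Lambda\cup\{0\}$ and let $\rho$ be arbitrary.
\begin{enumerate}
\item If $\DD=\R^{\cK}$, then $y/t$ satisfies the full large deviation principle with the good rate function $I(x)=\sup_\ka\big(-(\ka|x)-f(\ka,\la)\big)$.
\item $t^{-1/2}(y+t\nabla_\ka f(0,\la))$ converges in law to a centred Gaussian vector with covariance $\nabla_\ka^2f(0,\la)$.
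\item The reduced state on $\cE$ converges exponentially fast to a limit independent of $\rho$.
\item Suppose that some antiunitary operator commutes with $H_\la$ and all $\dd\Ga(h_k)$ and preserves $\cE\otimes\Om$. Then $f(\ka,\la)=f(\beta-\ka,\la)$ on $\DD$. If $\DD=\R^\cK$, then $I(-x)=I(x)+(\beta|x)$ for all $x$.
\end{enumerate}
\end{corollary}

\section{Discussion}\label{sec:disc}

\subsection{The assumptions}

Assumption \ref{A3}(a) holds whenever the channels are independent, that is, $g_p\neq0$ and $C_{pq}=0$ for $p\ne q$. Indeed, each $J_{pp}$ is then analytic with isolated zeros. This covers all models in which each reservoir couples through one self-adjoint operator. The density may vanish at the Bohr frequencies.

For example, take the spin-boson model $E=\si_z$, $D_k=\si_x$, with $J_{kk}(\xi)=\xi^n\e^{-\xi^2}/(1-\e^{-\beta_k\xi})$ and $n\ge1$ odd. Then $\DD=\R^\cK$, and Corollary \ref{cor} applies for all temperatures and all $\la\neq0$.

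Assumption \ref{A3}(b) cannot be omitted. If only (a) holds, $\cE$ splits into irreducible blocks and Theorem \ref{thm:main} applies to each. The limit \eqref{deff} is then the maximum over the blocks on which $\rho$ has weight. It has a corner at $\ka=0$ if two of these blocks carry different mean currents.

We do not know whether $\Lambda$ can be nonempty when Assumption \ref{A3}(a) fails. The proof gives no lower bound on $\gamma$, and it does not cover correlations with subexponential decay.

\subsection{Comparison with other works}

The closest result is \cite[Theorem 2.3]{DR}. It gives statements 1 and 2 of Theorem \ref{thm:main} for $\ka$ in a bounded set $D\subset\DD$ and $|\la|\le\la_0(D)$. Its hypotheses imply our Assumptions \ref{A1}, \ref{A2} and \ref{A4}, with the $D_p$ of each reservoir chosen linearly independent. Two differences in formulation are immaterial.

First, \cite{DR} assumes decay of the correlations summed over the reservoirs, for all $\ka\in D$. Comparing two values of $\ka_k$ shows that the $k$-th block of $(\e^{-\delta\xi}-1)J(\xi)$ is analytic and exponentially small in a strip, for small $\delta$. Integrability of $J$ excludes a pole at $0$, and Assumption \ref{A2} follows. Second, the golden rule is stated there for the separate blocks $1_{e'}B1_e$. This is equivalent to Assumption \ref{A4}: the commutant in that assumption is a $*$-algebra invariant under $[E,\cdot\,]$, so if it is nontrivial, it contains a nonscalar element commuting with $E$.

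For fermionic reservoirs with independent channels, \cite{BBJPP} proves a local large deviation principle for the entropy production at small coupling under a golden rule condition; see also the review \cite{Rev}. Return to equilibrium at small coupling goes back to \cite{JP}, and \cite{DRK} obtains relaxation under weaker decay assumptions than ours. For the spectral analysis of the self-adjoint Liouvillean at arbitrary coupling, see \cite{Mo}. We know of no earlier proof of the existence of \eqref{deff} for these models beyond weak coupling.

Several ingredients are borrowed. Our transfer semigroup is a continuum form of the hierarchy of Tanimura and Kubo \cite{TK}, and a variant of the complex translated Liouvilleans of \cite{JP,BBJPP}. Lemma \ref{lem:qc} is an analogue of the HVZ theorem for Pauli-Fierz operators \cite{DG}, proved here by the standard pull-through formula. The use of an invariant cone follows Perron-Frobenius theory, as in \cite{EH}.

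\section{Proof of Theorems \ref{thm:exist} and \ref{thm:main}}\label{sec:proof}

Assumptions \ref{A1} and \ref{A2} are in force from now on. It suffices to treat $\Re\ka\in\DD_0$, where $\DD_0\ni0$ is a bounded open box with closure in $\DD$, invariant under $\ka\mapsto\beta-\ka$.

The function $C_{pq}$ is bounded on closed substrips of its domain. Apply the three lines theorem to $z\mapsto\e^{-z^2}C_{pq}(t+z)$, and then Cauchy's estimates. This gives $\alpha>0$ such that $C_{pq}(t-\iu\ka_p)$ and each of its derivatives are $O(\e^{-2\alpha|t|})$, uniformly for $\ka\in\DD_0$.

\subsection{The transfer semigroup}

Let $\frk=\frk_+\oplus\frk_-$, where each summand is the Sobolev space $H^1(\R;\mathbb C^m)$, and let $\pi_\pm$ be the corresponding projections. Components are labelled by $\mu=(p,\epsilon)$ and $\nu=(q,\epsilon')$, with $\epsilon,\epsilon'=\pm$. For $t\in\R$ put $(S_t\varphi)(x)=\e^{-\alpha t}\varphi(x-t)$, so that $\e^{\alpha t}S_t$ is unitary. Define $c_\nu,b_\mu\in\frk$ by
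\[
\langle c_\nu,\varphi\rangle=\varphi_\nu(0),\qquad
\overline{(b_\mu)_\nu(x)}=\e^{\alpha x}C_{pq}(x-\iu\eta_p^{\epsilon\epsilon'}),\qquad
\begin{pmatrix}\eta^{++}&\eta^{+-}\\ \eta^{-+}&\eta^{--}\end{pmatrix}=\begin{pmatrix}0&\beta-\ka\\ \ka&\beta\end{pmatrix}.
\]
The vectors $S_tc_\nu$, $t\in\R$, are total in $\frk$, and
\begin{equation}\label{kernel}
\langle b_\mu,S_tc_\nu\rangle=C_{pq}(t-\iu\eta_p^{\epsilon\epsilon'}),\qquad t\in\R.
\end{equation}

For a closed subspace $\mathfrak m\subset\frk$ let $\cG(\mathfrak m)=\cB(\cE)\otimes\Ga_{\mathrm s}(\mathfrak m)$, and put
\[
\cG=\cG(\frk),\qquad\one=1\otimes\Om,\qquad\tau=\langle\one,\cdot\,\rangle.
\]
Let $\cG_\infty\subset\cG$ be the Fr\'echet space defined by the norms $\|\e^{\theta N}\psi\|$, $\theta\ge0$. Creation and annihilation operators are continuous on it. Set $\sD_{p+}=-\iu D_p^L$, $\sD_{p-}=\iu D_p^R$, and
\begin{gather}
\phi_\mu(s)=a^*(S_{-s}c_\mu)+a(S_s^*b_\mu),\qquad
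\sV(s)=-\iu(E^L-E^R)+\la\sum_\mu\sD_\mu\phi_\mu(s),\notag\\
T_t=\Ga(S_t)\sum_{n\ge0}\ \int_{0<s_1<\dots<s_n<t}\sV(s_n)\cdots\sV(s_1)\,\dd s_1\cdots\dd s_n,\qquad t\geq0.\label{defT}
\end{gather}
The series converges on $\cG_\infty$, since $\|\e^{\theta N}\sV(s_n)\cdots\sV(s_1)\psi\|\le K^n\sqrt{n!}\,\|\e^{(\theta+1)N}\psi\|$.

\begin{lemma}\label{lem:T}
The $T_t$ form a strongly continuous semigroup on $\cG$ and on $\cG_\infty$, and $T_t$ is norm-analytic in $(\ka,\la)$. For $\theta\ge0$, the operator $\e^{(\theta+\alpha t/2)N}T_t\e^{-\theta N}$ is bounded, locally uniformly in $t$. For $\varphi\in\frk$ we have, on $\cG_\infty$,
\begin{align}
a(\varphi)T_t&=T_t\,a(S_t^*\varphi)+\la\sum_\nu\int_0^t\langle\varphi,S_{t-s}c_\nu\rangle\,T_{t-s}\sD_\nu T_s\,\dd s,\label{pull1}\\
T_t\,a^*(\varphi)&=a^*(S_t\varphi)T_t+\la\sum_\nu\int_0^t\langle b_\nu,S_s\varphi\rangle\,T_{t-s}\sD_\nu T_s\,\dd s.\label{pull2}
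\end{align}
The analogous statements hold for $T_t^*$, with $S_t^*$ in place of $S_t$ and with $b,c$ exchanged.
\end{lemma}

\begin{proof}
Since $\Ga(S_s)\sV(s)=\sV(0)\Ga(S_s)$, \eqref{defT} is the Dyson series of the semigroup $\Ga(S_t)$ perturbed by $\sV(0)$. Its integrands are
\[
\Ga(S_{t-s_n})\sV(0)\Ga(S_{s_n-s_{n-1}})\cdots\sV(0)\Ga(S_{s_1}).
\]
Conjugate the $j$-th factor $\sV(0)$ by $\e^{(\theta+\alpha s_j/2)N}$. This multiplies $a$ and $a^*$ by bounded factors and turns each $\Ga(S_u)$ into $\e^{-\alpha uN/2}$ times a unitary commuting with $N$. As $\|(N+1)^{1/2}\e^{-\alpha uN/2}\|\le K(1+u^{-1/2})$, the $n$-th term of $\e^{(\theta+\alpha t/2)N}T_t\e^{-\theta N}$ has norm at most $K^nt^{n/2}/\sqrt{n!}$ for bounded $t$. This proves the bounds, the continuity and the analyticity. The semigroup law and \eqref{pull1}, \eqref{pull2} follow term by term.
\end{proof}

\subsection{Positivity}

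Let $\ka,\la$ be real. Let $\iota$ be the antiunitary involution of $\cG$ given by $B\mapsto B^*$ and the second quantization of $(\varphi_+,\varphi_-)\mapsto(\overline{\varphi_-},\overline{\varphi_+})$. Write $\overline X=\iota X\iota$. By \eqref{kms}, $\overline{C_{pq}(t-\iu\eta_p)}=C_{pq}(t-\iu(\beta_p-\eta_p))$. Hence the bar exchanges $\phi_{p+}(s)$ with $\phi_{p-}(s)$, and it exchanges $\sD_{p+}$ with $\sD_{p-}$. Split $\phi_{p+}(s)=z_p(s)+n_p(s)$, where
\[
z_p(s)=a^*(S_{-s}c_{p+})+a(S_s^*\pi_-b_{p+}),\qquad n_p(s)=a(S_s^*\pi_+b_{p+}).
\]
Let $\frL$ be the algebra generated by all $B^L$, $z_p(s)$ and $n_p(s)$, $s\in\R$. It commutes with $\overline\frL$. The only commutator to check is
\[
[z_p(s),\overline{z_q(s')}]=C_{pq}(s-s'-\iu\beta_p+\iu\ka_p)-C_{qp}(s'-s-\iu\ka_p),
\]
which vanishes by \eqref{kms}.

Given $X\in\frL$, replace $B^L,z_p(s),n_p(s)$ by $B,a^*(\e^{\iu sh}g_p),a(\e^{\iu sh}g_p)$ to obtain an operator $X^{\mathrm{ph}}$ on $\mathcal H$. Define $\Phi(X):\cE\to\mathcal H$ by $\Phi(X)u=\Ga(w_{\ka/2})X^{\mathrm{ph}}(u\otimes\Om)$. Then
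\begin{equation}\label{gram}
\tau\big(X\overline Y(\rho\otimes\Om)\big)=\Tr\big[\rho\,\Phi(Y)^*\Phi(X)\big],\qquad X,Y\in\frL.
\end{equation}
Indeed, $[n_p(s),z_q(s')]=C_{pq}(s-s')$ is also the physical commutator, so the $n$'s can be removed on both sides. By Wick's theorem, what remains on either side is a sum over pairings of each $z_p(s)$ in $X$ with a $z_q(s')$ in $Y$, with weight $C_{qp}(s'-s-\iu\ka_p)$.

Since $\frL$ and $\overline\frL$ commute, $T_t=\Ga(S_t)W_t\overline{W_t}$, where $W_t$ is the time-ordered exponential of $-\iu E^L+\la\sum_p\sD_{p+}\phi_{p+}(s)$. Truncation and Riemann sums give $X_n\in\frL$ with $X_n\to W_t$ pointwise on $\cG_\infty$ and $X_n^{\mathrm{ph}}\to\e^{\iu t\dd\Ga(h)}U_t$ on $\cE\otimes\Om$. By \eqref{gram} the sequence $\Phi(X_n)$ is Cauchy. As $\Ga(w_{\ka/2})$ is closed, we obtain
\begin{equation}\label{ZT}
Z_t(\ka)=\tau\big(T_t(\rho\otimes\Om)\big).
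\end{equation}
This extends to complex $\ka$ by analyticity. In the same way, at $\ka=0$ the number $\tau(B^LT_t(\rho\otimes\Om))$ is the expectation of $B$ at time $t$.

Let $\cC$ be the closure in $\cG_\infty$ of the set of finite sums $\sum_iX_i\overline{X_i}\one$ with $X_i\in\frL$. A functional is called \emph{positive} if it is nonnegative on $\cC$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item The cone $\cC$ consists of $\iota$-invariant vectors, contains $\rho\otimes\Om$ for all $\rho\ge0$, and has dense span in $\cG$. The functional $\tau$ is positive.
\item For finitely many $X_j^i\in\frL$ and $t_j\ge0$, the cone $\cC$ is preserved by
\[
\sum_{i,i'}X_n^i\overline{X_n^{i'}}\,T_{t_n}\cdots X_1^i\overline{X_1^{i'}}\,T_{t_1}X_0^i\overline{X_0^{i'}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By polarization the span of $\cC$ contains all $X\overline Y\one$. By induction on the particle number it contains all polynomials in the $a^*(S_tc_\nu)$ applied to $\cB(\cE)\otimes\Om$, so it is dense. Positivity of $\tau$ is \eqref{gram}, and the rest of 1 is clear.

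For 2, note that $\Ga(S_t)X=X'\Ga(S_t)$, where $X'\in\frL$ is $X$ with its times shifted by $-t$. In particular $\Ga(S_t)\cC\subset\cC$. Replace each $T_{t_j}$ by an approximant $\Ga(S_{t_j})X\overline X$ as above. The operator then takes the form $Y\overline Y\,\Ga(S_{t_1+\dots+t_n})$ with $Y\in\frL$, which preserves $\cC$. Now remove the approximations one at a time.
\end{proof}

\subsection{The peripheral spectrum}

Let $\omega=\lim t^{-1}\log\|T_t\|$ and $\tilde T_t=\e^{-\omega t}T_t$. To see that $\omega$ is finite, use H\"older's inequality $1=Z_t(0)^{1+\delta}\le Z_t(\ka)^\delta Z_t(-\delta\ka)$ with $\delta>0$ small. By \eqref{ZT} the last factor grows at most exponentially, so $\omega>-\infty$.

\begin{lemma}\label{lem:qc}
There are $\gamma>0$ and a finite-rank projection $P\ne0$ commuting with $T_t$ such that $\|\tilde T_t(1-P)\|\le K\e^{-\gamma t}$, and such that the generator of $\tilde T_t$ on $\Ran P$ has purely imaginary spectrum.

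If a closed subspace $\mathfrak m$ contains all $S_tc_\nu$, $t\ge0$, then $\Ran P\subset\cG(\mathfrak m)$. If it contains all $S_t^*b_\mu$, $t\ge0$, then $\Ran P^*\subset\cG(\mathfrak m)$.
\end{lemma}

\begin{proof}
Let $\pi$ be an orthogonal projection on $\frk$ and $(\varphi_i)$ an orthonormal basis of its kernel. Since $1-\Ga(\pi)\le\dd\Ga(1-\pi)$, we have $\|(1-\Ga(\pi))\psi\|^2\le\sum_i\|a(\varphi_i)\psi\|^2$. Apply this to $T_t\psi$ and use \eqref{pull1}. The vectors $\e^{\alpha t}S_t^*\varphi_i$ are orthonormal, so
\begin{equation}\label{key}
\|(1-\Ga(\pi))T_t\psi\|\le\e^{-\alpha t}\|T_t\|\,\|N^{1/2}\psi\|+K_t\|\psi\|\max_{\nu,\ 0\le u\le t}\|(1-\pi)S_uc_\nu\|,
\end{equation}
with $K_t$ independent of $\pi$.

For fixed $t$, the maximum can be made arbitrarily small with $\pi$ of finite rank. For such $\pi$ the operator $\Ga(\pi)\e^{-\alpha N/2}$ is compact, and by Lemma \ref{lem:T} so is $\Ga(\pi)T_{t+1}$. Therefore the distance from $T_{t+1}$ to the compact operators is at most $\e^{-\alpha t}\|T_t\|\,\|N^{1/2}T_1\|$. The essential growth bound of the semigroup is thus at most $\omega-\alpha$. The first assertion is the standard spectral decomposition of a semigroup whose essential growth bound is smaller than its growth bound \cite[Theorem V.3.1]{EN}.

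On $\Ran P$, $\tilde T_t$ extends to a polynomially bounded group. In particular $\Ran P=T_t\Ran P$ for all $t$, so $\Ran P\subset\cG_\infty$ by Lemma \ref{lem:T}. Now let $\pi$ project on $\mathfrak m$, so that the last term in \eqref{key} vanishes. For $\psi\in\Ran P$, apply \eqref{key} to $\tilde T_{-t}\psi$, multiply by $\e^{-\omega t}$ and let $t\uparrow\infty$. This gives $\Ga(\pi)\psi=\psi$. The same argument applies to the adjoint.
\end{proof}

The next lemma shows that the vacuum detects the peripheral spectrum.

\begin{lemma}\label{lem:faithful}
\begin{enumerate}
\item If $0\ne\si\in\cC\cap\Ran P$, then $\tau(\si)>0$.
\item If $\ell=\ell P$ is a nonzero positive functional, then $\ell(\one)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\frb$ be the closed span of all $S_t^*b_\mu$, $t\in\R$. Then $\Ran P^*\subset\cG(\frb)$. The Fourier transform of $\overline{(b_\mu)_\nu}$ is
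\[
2\pi\exp\big(-\eta_p^{\epsilon\epsilon'}(\xi-\iu\alpha)\big)J_{pq}(\xi-\iu\alpha).
\]
Since $\eta^{-\epsilon'}-\eta^{+\epsilon'}=\ka$ for both $\epsilon'$, the transform of $b_{p-}$ is a scalar function times that of $b_{p+}$. A vector orthogonal to all translates of $b_{p+}$ is therefore orthogonal to all translates of $b_{p-}$. So the $S_t^*b_{p+}$ alone are total in $\frb$.

Similarly $\eta^{\epsilon-}-\eta^{\epsilon+}=\beta-\ka$ for both $\epsilon$, and $J_{pq}=0$ unless $k(p)=k(q)$. So for all $\varphi\in\frb$, $\hat\varphi_{q-}$ is a fixed function times $\hat\varphi_{q+}$. Hence $\pi_+$ is injective on $\frb$, and $\Ga(\pi_+)$ is injective on $\cG(\frb)$.

1. Suppose $\tau(\si)=0$. The form $\tau(X\overline Y\si)$ on $\frL$ is nonnegative, so $\tau(X\si)=0$ for all $X\in\frL$ by the Cauchy-Schwarz inequality. As $X$ runs over the polynomials in $B^L$ and $\phi_{p+}(s)$, the vectors $X^*\one$ are dense in $\cG(\frb)$. Thus $\si\perp\Ran P^*$, and $\si=P\si=0$.

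2. Suppose $\ell(\one)=0$. In the same way, $\ell(X\one)=0$ for all $X\in\frL$. These vectors $X\one$ are dense in $\cG(\frk_+)$. The vector representing $\ell$ therefore lies in $\cG(\frb)$ and is annihilated by $\Ga(\pi_+)$, so it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

Let $\iu\vartheta_j$ be the eigenvalues of the generator of $\tilde T_t$ on $\Ran P$, and let $r+1$ be the size of its largest Jordan block. Then
\[
t^{-r}\tilde T_t=\sum_j\e^{\iu\vartheta_jt}R_j+o(1)
\]
in norm. The $R_j$ act in different spectral subspaces and are not all zero. Let $\mathcal R$ be the set of limit points of $t^{-r}\tilde T_t$ as $t\uparrow\infty$. It is compact, does not contain $0$, and is invariant under multiplication by $\tilde T_sP$, $s\in\R$. By the smoothing in Lemma \ref{lem:T}, the limits also hold pointwise in $\cG_\infty$. So every $R\in\mathcal R$ maps $\cC$ into $\cC\cap\Ran P$.

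Let $R\in\mathcal R$. Since $\cC$ has dense span, $R\psi\ne0$ for some $\psi\in\cC$. By Lemma \ref{lem:faithful}(1) the positive functional $\tau R$ is nonzero. By Lemma \ref{lem:faithful}(2),
\begin{equation}\label{pos}
\tau(R\one)>0.
\end{equation}
Hence $t^{-r}\e^{-\omega t}\tau(T_t\one)$ stays between two positive constants for large $t$. If $\delta\le\rho\le1$ with $\delta>0$, positivity and \eqref{ZT} give $\delta\,\tau(T_t\one)\le Z_t(\ka)\le\tau(T_t\one)$. So the limit exists and $f=\omega$.

Finally, $\e^\omega$ is the spectral radius of $T_1$. It is upper semicontinuous in $(\ka,\la)$. It is also lower semicontinuous, because it is the modulus of an isolated eigenvalue of finite multiplicity. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\ell=\ell P$ be a nonzero functional such that $\ell_s=\ell\,\tilde T_{-s}P$ is positive for all $s\in\R$ and bounded in $s$. Let $\si\neq0$, put $\si_s=\tilde T_s\si$, and suppose that one of the following holds:
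\begin{itemize}
\item[(a)] $\si\in\Ran P$, and $\si_s\in\cC$ for all $s\in\TT:=\R$;
\item[(b)] $\si=\rho\otimes\Om$ for a density matrix $\rho$; in this case we set $\TT:=[0,\infty)$.
\end{itemize}
We call $(\ell,\si)$ a \emph{null pair} if $\ell(\si)=0$. The next two statements are proved in Section \ref{sec:null}.

\begin{proposition}\label{prop:irr}
Under Assumption \ref{A3}, there is no null pair for $\ka\in\DD_0$ and $\la\ne0$.
\end{proposition}

\begin{proposition}\label{prop:fgr}
Under Assumption \ref{A4}, there is a discrete set $\Lambda\subset\R\setminus\{0\}$, independent of $\DD_0$, such that there is no null pair for $\ka\in\DD_0$ and $\la\notin\Lambda\cup\{0\}$. Moreover $f$ is analytic near $\DD_0\times\{0\}$.
\end{proposition}

Fix $(\ka_0,\la)$ for which there is no null pair. If $r\ge1$, then $R^2=0$ for $R\in\mathcal R$. By \eqref{pos}, $(\tau R,R\one)$ would be a null pair. So $r=0$. Choosing times along which all $\e^{\iu\vartheta_jt}$ tend to $1$ shows that $P\in\mathcal R$. Hence $\tilde T_sP$ preserves $\cC$ for all $s\in\R$.

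The closed convex cone $\cC_P=\cC\cap\Ran P=P\cC$ contains no line, by Lemma \ref{lem:faithful}(1). By Lemma \ref{lem:cone}(1), its real span $\mathcal V$ satisfies $\Ran P=\mathcal V\oplus\iu\mathcal V$. Suppose $\dim\mathcal V\ge2$. Then $\cC_P$ has a nonzero boundary point $\si$ in $\mathcal V$, and a nonzero supporting functional $\ell_*$ at $\si$. Extending $\ell_*$ complex linearly, we obtain a null pair $(\ell_*P,\si)$.

So $P$ has rank one: $P=\si_0\,\ell_0(\cdot)$, with $\si_0\in\cC$ and $\ell_0$ positive. Since $\tilde T_t\si_0\in\cC_P$, we have $\tilde T_t\si_0=\si_0$. Moreover
\[
c_\rho(\ka_0):=\tau(P(\rho\otimes\Om))=\tau(\si_0)\,\ell_0(\rho\otimes\Om)>0,
\]
because there is no null pair of type (b).

Thus $\e^{\omega}$ is a simple eigenvalue of $T_1$, and the rest of the spectrum lies in a strictly smaller disc. By analytic perturbation theory \cite{Ka}, this persists in a complex neighbourhood of $(\ka_0,\la)$, with analytic eigenvalue and eigenprojection. Together with \eqref{ZT}, this gives \eqref{sharp} and statements 1 and 2 for $\la\ne0$. At $\la=0$ we have $Z_t=1$, and analyticity under Assumption \ref{A4} is part of Proposition \ref{prop:fgr}. \qed

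\subsection{Proof of Corollary \ref{cor}}

Statement 1 is the G\"artner-Ellis theorem. Statement 2 follows by inserting $\ka=\iu x/\sqrt t$ in \eqref{sharp}, since $f(0,\la)=0$ and $c_\rho(0)=1$. For 3, the expectation of $B$ converges exponentially to $\tau(B^L\si_0)\ell_0(\rho\otimes\Om)$, computed at $\ka=0$. Taking $B=1$ shows that the last factor does not depend on $\rho$.

For 4, take $\rho=1/d$. Let $A$ be a polynomial in the fields $a^*(\e^{\iu sh}g_p)+a(\e^{\iu sh}g_p)$ with coefficients in $\cB(\cE)$. By Wick ordering and \eqref{kms}, the restrictions of $\Ga(w_{\ka/2})A$ and $\Ga(w_{(\beta-\ka)/2})A^*$ to $\cE\otimes\Om$ have the same Hilbert-Schmidt norm. Applied to the approximants of $\e^{\iu t\dd\Ga(h)}U_t$, this gives $Z_t(\ka)=Z_{-t}(\beta-\ka)$. The antiunitary symmetry gives $Z_{-t}=Z_t$. The relation for $I$ follows by Legendre transformation. \qed

\section{Absence of null pairs}\label{sec:null}

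\subsection{Correlation functions}\label{sec:corr}

Let $\la\ne0$ and let $(\ell,\si)$ be a null pair. Let $O_j$ be polynomials in creation and annihilation operators with coefficients in $\cB(\cB(\cE))$. For $s_1\le\dots\le s_n$ in $\TT$ put
\[
\cor{O_n[s_n]\cdots O_1[s_1]}=\ell_{s_n}\big(O_n\tilde T_{s_n-s_{n-1}}\cdots\tilde T_{s_2-s_1}O_1\si_{s_1}\big).
\]
Insertions written in another order are understood to be sorted by time. By Lemmas \ref{lem:T} and \ref{lem:qc}, $\|\e^{\theta N}\tilde T_t\e^{-\theta N}\|\le K(1+t)^r$. So these functions are polynomially bounded in the times.

We can remove a creation or annihilation operator by moving it to the far future or past with \eqref{pull2} or \eqref{pull1}. The boundary term vanishes because $\|S_t\|=\e^{-\alpha t}$, or, in case (b), because $a(\varphi)\si=0$. Apart from contractions with the other creation and annihilation operators that it passes, the result is the substitution
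\begin{align}
a(\varphi)[s]&\ \longrightarrow\ \la\sum_\nu\int_{\TT\cap(-\infty,s)}\langle\varphi,S_{s-s'}c_\nu\rangle\,\sD_\nu[s']\,\dd s',\label{E1}\\
a^*(\varphi)[s]&\ \longrightarrow\ \la\sum_\nu\int_s^\infty\langle b_\nu,S_{s'-s}\varphi\rangle\,\sD_\nu[s']\,\dd s'.\label{E2}
\end{align}

Let $\frW$ be the algebraic tensor product of copies of $\cB(\cE)$ indexed by $s\in\TT$, with all but finitely many factors equal to $1$. Write $B[s]$ for $B$ in the copy $s$. Reading $B$ as $B^L$, define
\[
Q(A,A')=\cor{A\,\overline{A'}},\qquad A,A'\in\frW.
\]
By Lemma \ref{lem:cone}(2) this sesquilinear form is nonnegative, and it remains so if entries from $\frL$ are allowed. Let $\cN\subset\frW$ be its null space. Since $Q(1,1)=\ell(\si)=0$, we have $1\in\cN$.

The next lemma expresses that removing emitted bosons from a vanishing amplitude leaves a vanishing amplitude.

\begin{lemma}\label{lem:null}
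For $A\in\cN$ and $A'\in\frW$, let
\[
F_{p_1\dots p_n}(s_1,\dots,s_n)=Q(D_{p_1}[s_1]\cdots D_{p_n}[s_n]A,A'),
\]
extended by zero outside $\TT^n$. Then, as distributions,
\[
\sum_{p_1,\dots,p_n}J_{q_1p_1}(\xi_1)\cdots J_{q_np_n}(\xi_n)\,\hat F_{p_1\dots p_n}(\xi_1,\dots,\xi_n)=0\qquad\text{for all }q_1,\dots,q_n.
\]
\end{lemma}

\begin{proof}
Fix $u_1,\dots,u_n\in\R$. Let $t$ be later than all times in $A$ and $A'$, and put $Y=\prod_jz_{q_j}(u_j-t)$. By the Cauchy-Schwarz inequality, $\cor{\overline Y[t]\,A\,\overline{A'}}=0$. Now
\[
\overline{z_q(u-t)}=a^*(S_{t-u}c_{q-})+a(S_{u-t}^*\pi_+b_{q-}),
\]
and the creation parts commute with the annihilation parts. Expand the product and remove the annihilation operators by \eqref{E1}. By \eqref{kernel}, each one becomes
\[
-\iu\la\sum_p\int_{\TT\cap(-\infty,t)}C_{qp}(u-s-\iu\ka_q)\,D_p[s]\,\dd s.
\]
The terms that contain a creation operator tend to zero as $t\uparrow\infty$, since $\|S_{t-u}c_{q-}\|=O(\e^{-\alpha t})$. What remains is
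\[
\sum_{p_1,\dots,p_n}\int\prod_jC_{q_jp_j}(u_j-s_j-\iu\ka_{q_j})\,F_{p_1\dots p_n}(s_1,\dots,s_n)\,\dd s_1\cdots\dd s_n=0.
\]
Take the Fourier transform in the $u_j$ and divide by $\prod_j\e^{-\ka_{q_j}\xi_j}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:irr}}

Suppose there is a null pair. The set $\frP=\{X\in\frW:X\cN\subset\cN\}$ is a unital algebra. We show that $\frP=\frW$. Define subspaces of $\cB(\cE)$ by
\[
\fri=\{B:\ B[s]\in\frP\text{ for all }s\},\qquad\frj=\{B:\ B[s]-B[s']\in\frP\text{ for all }s,s'\}.
\]
Then $\fri$ is a unital algebra. For distinct $s,s',s''$, the commutator of $B[s]-B[s']$ and $B'[s]-B'[s'']$ is $(BB'-B'B)[s]$. Hence
\begin{equation}\label{lie}
[\frj,\frj]\subset\fri\subset\frj.
\end{equation}
Let $\cX$ be the finite-dimensional space spanned by the functions $s^n\e^{\iu(\vartheta_j-\vartheta_{j'})s}$ with $n\le2r$. It contains the constants.

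\medskip\noindent\emph{Step 1. For $D\in\cD$, $A\in\cN$ and $A'\in\frW$, the function $F(s)=Q(D[s]A,A')$, extended by zero outside $\TT$, belongs to $\cX$.}

Since $J$ is analytic, Assumption \ref{A3}(a) gives $\cD(\xi)=\cD$ outside a discrete set $\mathcal Z$. Near any $\xi\notin\mathcal Z$, the operator $D$ is a combination of the $\sum_pJ_{qp}(\xi)D_p$ with smooth coefficients. By Lemma \ref{lem:null}, $\hat F$ is supported in $\mathcal Z$.

For large $s$ we have $F(s)=\ell_s(D^L\tilde T_{s-s_0}\psi)$ with fixed $s_0$ and $\psi$. By Lemma \ref{lem:qc} there is $F_0\in\cX$ such that $G=F-F_0$ tends to zero at $+\infty$. The function $G$ is polynomially bounded, and $\hat G$ has discrete support. Let $\xi$ be a point of this support. Choose $\hat\chi\in C_c^\infty$ equal to $1$ near $\xi$ and to $0$ near the other points of the support. Then $G*\chi$ is $\e^{-\iu\xi s}$ times a polynomial. It also tends to zero at $+\infty$, so it vanishes. Hence $\hat G=0$. As $F$ is right-continuous, $F=F_0$ everywhere.

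\medskip\noindent\emph{Step 2. $\cD\subset\frj$.}

Let $D=D_p$ and $s<s'$. By Hurwitz's theorem and compactness of the unit sphere of $\cX$, there is $M$ such that every nonzero element of $\cX$ has at most $M$ zeros in $[s,s']$. Put $\Delta=\spec D-\spec D$. Choose a finite set $\Sigma\subset[s,s']$ that contains $s,s'$ and has more than $M|\Delta|$ points. An element of $\cX$ that maps $\Sigma$ into $\Delta$ takes some value more than $M$ times, so it is constant.

By Step 1, $\frP$ contains $\sum_{u\in\Sigma}x_uD[u]$ for every vector $(x_u)$ that annihilates $\cX|_\Sigma$. Identify the algebra generated by the $D[u]$, $u\in\Sigma$, with the functions on the finite set $(\spec D)^\Sigma$. By polynomial interpolation, $\frP$ contains every function that is constant on the joint level sets of these sums.

If two points $(e_u)$ and $(e'_u)$ lie in the same level set, then $(e_u-e'_u)$ belongs to $\cX|_\Sigma$ and has values in $\Delta$. So it is constant, and $e_s-e_{s'}=e'_s-e'_{s'}$. Thus $D[s]-D[s']\in\frP$.

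\medskip\noindent\emph{Step 3. The algebra $\mathcal A$ generated by $\frj$ is invariant under $[E,\cdot\,]$.}

Let $B\in\frj$, $A\in\cN$ and $A'\in\frW$. The function $s\mapsto Q(B[s]A,A')$ is constant. Differentiate it at an interior point $s$ of $\TT$ that does not occur in $A$ or $A'$. By \eqref{defT}, this replaces the insertion $B^L$ by
\[
[B^L,\sV(0)]=\iu[E,B]^L+\iu\la\sum_pB_p^L\,\phi_{p+}(0),\qquad B_p=[D_p,B].
\]
By Step 2 and \eqref{lie}, $B_p\in\fri$, so $B_p[s]A\in\cN$.

Remove $\phi_{p+}(0)$ by \eqref{E1} and \eqref{E2}. The terms with $\nu=(q,-)$ change only the second argument of $Q$, so they vanish. The terms with $\nu=(q,+)$ involve the function $s'\mapsto Q(D_q[s']B_p[s]A,A')$. By Steps 1 and 2, its extension by zero is constant on $\R$, equal to $Q((D_qB_p)[s]A,A')$. We conclude that $Q(B'[s]A,A')=0$, where
\[
B'=\iu[E,B]+\la^2\sum_{p,q}D_qB_p\int_0^\infty\big(C_{pq}(u)+C_{qp}(u)\big)\dd u.
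\]
By right-continuity this holds for all $s\in\TT$. So $B'\in\fri$, and $[E,B]\in\mathcal A$.

\medskip\noindent\emph{Step 4. Conclusion.}

By Steps 2 and 3, $\mathcal A$ contains the smallest unital $*$-algebra $\mathcal A_0$ that contains $\cD$ and is invariant under $[E,\cdot\,]$. Derivations of a finite-dimensional $*$-algebra of matrices are inner, so there is $E_0\in\mathcal A_0$ such that $E-E_0$ commutes with $\mathcal A_0$. Then $E-E_0$ commutes with $\cD$ and with $E_0$, hence with $E$. By Assumption \ref{A3}(b) it is a scalar. So $E\in\mathcal A_0$, and the same assumption gives $\mathcal A_0=\mathcal A=\cB(\cE)$.

Thus $\frj$ is a complex Lie algebra acting irreducibly on $\cE$. Such an algebra is the sum of $[\frj,\frj]$ and its centre \cite[Section 19.1]{Hu}, and the centre consists of scalars by Schur's lemma. By \eqref{lie}, $\frj=\fri$. Since $\fri$ is an algebra, $\fri=\cB(\cE)$. Therefore $\frP=\frW$, and since $1\in\cN$, the form $Q$ vanishes identically.

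The operators $B^LB'^R$ span $\cB(\cB(\cE))$, so all correlation functions without creation and annihilation operators vanish. By \eqref{E1}, \eqref{E2} and induction, all correlation functions vanish. In particular $\ell(O\si)=0$ for every polynomial $O$. The vector $\si\in\cG_\infty$ is analytic for the field operators, so the same holds when $O$ is an element of $\cB(\cB(\cE))$ times a Weyl operator. These operators act irreducibly on $\cG$. Hence $\ell=0$ or $\si=0$, a contradiction. \qed

\subsection{The deformed Lindblad generator}

For the rest of the paper, Assumption \ref{A4} holds. We need the usual weak coupling analysis as a starting point.

\begin{lemma}\label{lem:weak}
Near each point $(\ka_0,0)$ with $\ka_0\in\DD_0$, the function $f$ is analytic. For $\la\neq0$ there, $P$ has rank one. It extends analytically to $\la=0$, where it equals $|\rho_\ka\otimes\Om\rangle\langle\rho'_\ka\otimes\Om|$ with $\rho_\ka,\rho'_\ka$ positive definite.
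\end{lemma}

\begin{proof}
Choose $t_0>0$ such that the numbers $\e^{-\iu t_0\xi}$, $\xi\in\mathcal F$, are distinct. At $\la=0$ they are semisimple eigenvalues of $T_{t_0}$, with eigenvectors in $\cB(\cE)\otimes\Om$. The remaining spectrum has modulus at most $\e^{-\alpha t_0}$. By analytic perturbation theory, for small $\la$ the generator on the spectral subspace labelled by $\xi$ is analytically similar to
\[
-\iu\xi+\la^2\big(L_{\ka,\xi}+O(\la)\big),
\]
acting on the $\xi$-eigenspace of $E^L-E^R$. There is no first order term, because $\phi_\mu$ changes the particle number.

By \eqref{kernel}, the second order terms add up to the deformed Lindblad generator $L_\ka=\oplus_\xi L_{\ka,\xi}$, which has the form
\[
L_\ka X=\Upsilon X+X\Upsilon^*+2\pi\sum_{\xi\in\mathcal F}\sum_{p,q}\e^{-\ka_p\xi}J_{qp}(\xi)\,(D_p)_\xi\,X\,\big((D_q)_\xi\big)^*
\]
for some $\Upsilon\in\cB(\cE)$. The Kraus operators of the last term span the same space as the operators in Assumption \ref{A4}. By \eqref{kms}, $\cD(-\xi)=\cD(\xi)^*$. So this space is closed under adjoints, and it has no nontrivial invariant subspace.

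The Perron-Frobenius theorem for such generators (\cite{EH}, \cite[Section 2]{JPW}) says that $L_\ka$ has an algebraically simple real eigenvalue, strictly to the right of all others, with positive definite left and right eigenvectors. These eigenvectors have nonzero trace, so they lie in the block $\xi=0$. Perturbing this simple eigenvalue proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fgr}}

The idea is that a null pair stays null when $\ka$ is changed, during a long time interval, first to $0$ and then to $\beta$. At these two values $f$ vanishes for all $\la$, and analyticity in $\la$ can be used.

\medskip\noindent\emph{Step 1. Three semigroups on one space.}

Replace $\frk_-$ by three copies $\frk_1,\frk_2,\frk_3$. Define $b_\mu,c_\nu,\phi_\mu$ as before, now with $\epsilon,\epsilon'\in\{+,1,2,3\}$ and
\[
(\eta^{\epsilon\epsilon'})=\begin{pmatrix}0&\beta-\ka&\beta&0\\ \ka&\beta&\beta&\ka\\ 0&\beta-\ka&\beta&0\\ \beta&\beta&\beta&\beta\end{pmatrix}.
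\]
For $j=1,2,3$, define $T_t^{(j)}$ by \eqref{defT}, with $\phi_{pj}$ in place of $\phi_{p-}$. It preserves $\cG(\frk_+\oplus\frk_j)$. There it is the semigroup of Section \ref{sec:proof} at the parameter $\ka^{(j)}$, where
\[
\ka^{(1)}=\ka,\qquad\ka^{(2)}=0,\qquad\ka^{(3)}=\beta.
\]
The proofs of Lemmas \ref{lem:T}, \ref{lem:qc} and \ref{lem:weak} apply on the larger space. In particular, the peripheral projection $P^{(j)}$ has its range in $\cG(\frk_+\oplus\frk_j)$. So the enlargement changes neither the growth bound nor the rank of the projection.

Rows $+$ and $2$ of $\eta$ agree. Hence $\tau\sV^{(2)}(0)=0$ by cyclicity of the trace, and
\begin{equation}\label{id2}
\tau T_t^{(2)}=\tau.
\end{equation}
Columns $+$ and $3$ agree as well. So all $S_t^*b_\mu$ lie in $\mathfrak m=\{\varphi:\varphi_+=\varphi_3\}$, and $\cG(\mathfrak m)$ is invariant under the adjoint semigroups. The vector $\sV^{(3)}(0)\one=-\iu\la\sum_pD_p\otimes(c_{p+}-c_{p3})$ is orthogonal to $\cG(\mathfrak m)$. Duhamel's formula gives
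\begin{equation}\label{id3}
\langle\psi,T_t^{(3)}\one\rangle=\langle\psi,\one\rangle,\qquad\psi\in\cG(\mathfrak m).
\end{equation}
In particular $\tau(T^{(j)}_t\one)=d$ for $j=2,3$. Since $f=\omega$, these two semigroups have growth bound $0$ for every real $\la$, and $1$ is an eigenvalue of $T_1^{(j)}$.

\medskip\noindent\emph{Step 2. The exceptional set.}

Put $u(\la)=\tau(P^{(3)}P^{(2)}\one)$. Let $\Lambda$ be the set of $\la\ne0$ for which $P^{(2)}$ or $P^{(3)}$ has rank larger than one, or $u(\la)=0$.

This set depends on neither $\ka$ nor $\alpha$. Indeed, by the proofs of Lemmas \ref{lem:cone} and \ref{lem:faithful}, the rank of $P$ is the rank of the form $\tau(XPY\one)$ on the algebra generated by $\frL$ and $\overline\frL$. This form is determined by the functions $\tau(XT_tY\one)$, which by Wick's theorem do not involve $\alpha$. When both ranks are one, $u(\la)=\lim_t\tau(T_t^{(3)}T_t^{(2)}\one)$, which involves neither $\alpha$ nor $\ka$.

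To see that $\Lambda$ is discrete, fix $j\in\{2,3\}$ and $\la_0\in\R$. For $\la$ near $\la_0$, let $\Pi_\la$ be the Riesz projection of $T_1^{(j)}$ that continues the peripheral projection at $\la_0$. The characteristic polynomial on its range is $(z-1)\chi_\la(z)$, where $\chi_\la$ has analytic coefficients. For real $\la$, the roots $z_i$ of $\chi_\la$ satisfy $|z_i|\le1$. So $P^{(j)}$ has rank larger than one exactly when
\[
\prod_{i,i'}(1-z_i\overline{z_{i'}})=0.
\]
This product is real-analytic in $\la$. The accumulation points of the set where the rank exceeds one therefore form an open and closed subset of $\R$. By Lemma \ref{lem:weak} this subset omits $0$, so it is empty.

Where the rank is one, $P^{(j)}=\chi_\la(T_1^{(j)})\Pi_\la/\chi_\la(1)$. Hence, off a discrete set, $u$ agrees with a function meromorphic near $\R$. By Lemma \ref{lem:weak}, its value at $0$ is $\Tr[\rho_\beta]\Tr[\rho'_\beta\rho_0]\Tr[\rho'_0]>0$. Its zeros are thus discrete, and so is $\Lambda$.

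\medskip\noindent\emph{Step 3. Changing the parameter.}

Let $\la\notin\Lambda\cup\{0\}$, and suppose that $(\ell,\si)$ is a null pair at $\ka$. Extend $\ell_s$ to the larger space as $\ell_sP^{(1)}$. By Lemma \ref{lem:qc}, this functional is represented by a vector in $\cG(\mathfrak m)$. Define correlation functions with $T^{(1)}$. The rules \eqref{E1}, \eqref{E2} hold with $\nu$ of type $+$ or $1$, and $Q$ is unchanged. We claim that
\begin{equation}\label{window}
\ell_{2t}\big(T_t^{(3)}T_t^{(2)}\si\big)=0,\qquad t\ge0.
\end{equation}

Expand both semigroups around $T^{(1)}$, in the perturbations $\la\sum_p\sD_{p-}(\phi_{pj}(0)-\phi_{p1}(0))$. The series converge in norm, because $\|(N+1)^{1/2}T^{(1)}_s\|\le Ks^{-1/2}$ for bounded $s$ by Lemma \ref{lem:T}. Each term is an integral of correlation functions with insertions $(\sD_{p-}\phi_{pj}(0))[s]$.

Remove the fields by \eqref{E1} and \eqref{E2}. Each field is contracted with another one, or is replaced by an integral of right multiplications, or is replaced by
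\[
-\iu\la\sum_q\int_\TT C_{pq}(s-s'-\iu\ka_p^{(j)})\,D_q[s']\,\dd s'.
\]
Here the parts $s'<s$ and $s'>s$ have the same kernel by \eqref{kms}, since $\eta^{j+}=\ka^{(j)}$ and $\eta^{+j}=\beta-\ka^{(j)}$. The Fourier transform of this kernel is $2\pi\e^{-\ka_p^{(j)}\xi}J_{pq}(\xi)$. Right multiplications only affect the second argument of $Q$. So the terms without left insertions vanish because $1\in\cN$, and the others vanish by Lemma \ref{lem:null} with $A=1$. This proves \eqref{window}.

The function $s\mapsto\ell_s$ is a bounded exponential polynomial, so $\ell_{2t}\to\ell$ along some sequence $t\uparrow\infty$. Hence $\ell(P^{(3)}P^{(2)}\si)=0$. On the other hand, both projections have rank one, so \eqref{id2} and \eqref{id3} give
\[
P^{(2)}\si=\tfrac1d\,\tau(\si)P^{(2)}\one,\qquad P^{(3)}\psi=\tfrac1d\,\tau(P^{(3)}\psi)P^{(3)}\one,\qquad\ell(P^{(3)}\one)=\ell(\one).
\]
Therefore $\ell(\one)\,u(\la)\,\tau(\si)=0$. But $u(\la)\neq0$, and the other two factors are positive by Lemma \ref{lem:faithful} (in case (b), $\tau(\si)=1$). So there is no null pair. The analyticity at $\la=0$ is Lemma \ref{lem:weak}. \qed

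\end{document}
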